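\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\CC{{\mathbb{C}}}
\def\FF{{\mathbb{F}}}
\def\PP{{\mathbb{P}}}
\def\QQ{{\mathbb{Q}}}
\def\ZZ{{\mathbb{Z}}}
\def\cD{{\mathcal{D}}}
\DeclareMathOperator{\CH}{CH}

\begin{document}

\title[Conics and zero-cycles on GM fourfolds]{Conics, zero-cycles and the Hilbert square of Gushel-Mukai fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a relation of Fujiki type in the Chow ring of the fifth power of a Gushel-Mukai fourfold. We deduce that such a fourfold over $\FF_q$, with $q$ odd, geometrically admits an integral decomposition of the diagonal if it contains a surface of odd $\sigma_{11}$-degree and has an odd number of points over $\FF_{q^3}$. We also show that the Hilbert square of a very general complex Gushel-Mukai fourfold $X$ is swept out by a net of varieties birational to $X\times\PP^2$. Whether $X$ is stably rational remains open.
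\end{abstract}

\maketitle

\section{Introduction}

The theory of atoms \cite{kkpy} has changed the rationality problem for fourfolds of K3 type. Benedetti, Manivel and Perrin used it to prove that the very general Gushel-Mukai fourfold is irrational \cite{bmp}. Gu\'er\'e then showed that a rational one has the integral transcendental lattice of a K3 surface \cite{guere}. For cubic fourfolds, this necessary condition is not sufficient according to \cite{openai}.

\smallskip
The next question is stable rationality. It is now known to fail for very general quartics of any dimension \cite{bbpz} and for very general cubic threefolds \cite{egs}. Since some smooth cubic threefolds are stably rational \cite{tz}, one should not expect deformation invariants to decide it. For cubic and Gushel-Mukai fourfolds, it is not even known whether the very general member has an integral decomposition of the diagonal, which is a consequence of stable rationality. Voisin proved that special cubic fourfolds have one when their discriminant is not divisible by four \cite{voisin}. Her proof rests on the Hilbert square, which for a cubic fourfold $Y$ is birational to $Y\times\PP^4$ \cite{gs}.

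\smallskip
We have not been able to settle either question for the very general Gushel-Mukai fourfold, and the results below fall short of that goal. The first one produces decompositions of the diagonal from a parity condition.

\begin{theorem}\label{main}
Let $X$ be a Gushel-Mukai fourfold over $\FF_q$, with $q$ odd, and let $\bar X=X_{\bar\FF_q}$. Suppose that some class $s\in\CH^2(\bar X)$, Galois invariant up to numerical equivalence, has odd intersection number with the Schubert class $\sigma_{11}$. If $\#X(\FF_{q^3})$ is odd, then $\bar X$ has an integral decomposition of the diagonal.
\end{theorem}

The Hodge-theoretic association with a K3 surface in \cite{dim} requires a discriminant congruent to $2$ modulo $8$, or to $4$ modulo $16$. Theorem \ref{main} reaches beyond these values (Proposition \ref{examples}):

\begin{quote}
\emph{In every large characteristic, there are Gushel-Mukai fourfolds with a decomposition of the diagonal, all of whose discriminants are congruent to $0$ or $12$ modulo $16$.}
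\end{quote}

The main tool is a relation in the Chow ring of $X^5$, valid for every Gushel-Mukai fourfold (Theorem \ref{five}). It comes from the fact that a conic through five points of a quadric lies on that quadric. Voisin \cite{voisin-cy} and Fu \cite{fu} used lines in a similar way to decompose the small diagonals of hypersurfaces.

\smallskip
Our second result is a substitute, for the very general member, for the description of the Hilbert square of a cubic (Theorem \ref{square}). Its proof uses the main theorem of \cite{bmp}.

\begin{quote}
\emph{The Hilbert square of a very general complex Gushel-Mukai fourfold $X$ admits a rational map to $\PP^2$ whose general fibre is birational to $X\times\PP^2$.}
\end{quote}

\section{Gushel-Mukai fourfolds}

\subsection{Lines, conics and del Pezzo surfaces}
In this paper a Gushel-Mukai fourfold is a smooth four-dimensional intersection
$$X=G(2,V_5)\cap H\cap Q\subset\PP(\wedge^2V_5),$$
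where $H$ is a hyperplane and $Q$ a quadric. Subscripts of vector spaces are their dimensions. Unless otherwise stated, the base field $k$ is algebraically closed, of characteristic different from two. We write $U_x\subset V_5$ for the plane defined by a point $x\in X$, and we set $M=G(2,V_5)\cap H$.

The Schubert classes $\sigma_{11}$ and $\sigma_2-\sigma_{11}$ are orthogonal on $X$, and both have square $2$. The \emph{discriminant} of a class $s$ of codimension two is the Gram determinant of $(\sigma_{11},\sigma_2-\sigma_{11},s)$. It equals $4s_0^2$, where $s_0$ is the component of $s$ orthogonal to the Schubert classes.

Suppose that $X$ is general and of characteristic zero. The form defining $H$ has rank four, so for every hyperplane $V_4\subset V_5$ the space $\PP(W_5)=\PP(\wedge^2V_4)\cap H$ has dimension four. In this space,
$$\Sigma_{V_4}=X\cap G(2,V_4)$$
is cut out by $Q$ and the Pl\"ucker quadric. For general $V_4$ it is a smooth quartic del Pezzo surface, of class $\sigma_{11}$. Two general points $x,y$ of $X$ lie on exactly one of these surfaces, given by $V_4=U_x+U_y$. We will need the following facts from \cite{im,dk2}.

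\begin{prop}\label{dimensions}
A general Gushel-Mukai fourfold in characteristic zero contains no plane. Its Hilbert schemes of lines and conics have dimensions three and five.
\end{prop}

\subsection{Zero-cycles}
For a field extension $K/k$, let $A_0(X_K)$ be the Chow group of zero-cycles of degree zero on $X_K$. The fourfold $X$ has an integral decomposition of the diagonal if and only if $A_0(X_K)=0$ for all $K$. A correspondence $a\in\CH^4(X\times X)$ and its transpose induce endomorphisms $a_*$ and $a^*$ of these groups. If $a$ vanishes over the generic point of the first factor, then $a_*=0$.

\begin{lemma}\label{two}
The groups $A_0(X_K)$ are killed by $2$.
\end{lemma}

\begin{proof}
We may replace $X$ by the $\PP^1$-bundle $P$ of pairs $(x,V_1\subset U_x)$. The generic fibre of $\rho:P\to\PP(V_5)$ is a regular plane conic, which is smooth since the characteristic is not two. Over $k(P)$, the generic point $\eta$ is a rational point of the conic $\rho^{-1}(\rho(\eta))$. Hence $2[\eta]=\sigma_1\cdot\rho^*[\rho(\eta)]$. The class of a rational point of $\PP^4$ is defined over $k$, so the same holds for $2[\eta]$. Thus twice the diagonal of $P$ acts as zero on every $A_0(P_K)$.
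\end{proof}

\section{Five points on a conic}

Let us call a class on $X$ \emph{ambient} if a nonzero multiple of it is a combination of Schubert classes. A class on $X^m$ is ambient if it is an integral combination of exterior products of ambient classes.

A partition $\pi$ of $\{1,\dots,m\}$ into $|\pi|$ blocks defines a diagonal embedding $\delta_\pi:X^{|\pi|}\to X^m$. We only apply $\delta_{\pi*}$ to symmetric classes, so the order of the blocks does not matter. The M\"obius function of the lattice of partitions is
$$\mu(\pi)=\prod_{b\in\pi}(-1)^{|b|-1}(|b|-1)!.$$

\begin{theorem}\label{five}
Let $X$ be any Gushel-Mukai fourfold. There are symmetric ambient classes $A_m\in\CH_{10}(X^m)$, for $1\le m\le5$, with the following properties.
\begin{enumerate}
\item $A_1=A_2=0$, and $A_3$ restricts to $\sigma_{11}$ on $\{x\}\times\{y\}\times X$.
\item The class
$$T_5=\sum_\pi\mu(\pi)\,\delta_{\pi*}A_{|\pi|}\in\CH_{10}(X^5)$$
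is supported on a closed subset whose five projections to $X^4$ have dimension at most nine.
\end{enumerate}
\end{theorem}

We first treat the case where $X$ is general and of characteristic zero.

\subsection*{Construction of $A_m$}
Let $B$ be the variety of pairs $(V_4,\Pi)$, where $\Pi$ is a projective plane in $\PP(W_5)$. It is a $G(3,5)$-bundle over $\PP^4$, of dimension ten. Let $P_m\to B$ be the $m$-th fibre power of the universal plane. Requiring each of the $m$ points to lie on the Pl\"ucker quadric and on $Q$ gives $2m$ equations on $P_m$. Their zero scheme $Z_m$ has fibres $(\Pi\cap X)^m$ over $B$. It carries a localized top Chern class of dimension ten \cite[Section 14.1]{fulton}, and we let $A_m$ be the direct image of this class in $X^m$. The classes $A_1$ and $A_2$ vanish for dimension reasons.

The $m$ Pl\"ucker equations alone define a class on a scheme that is proper over $M^m$. The class $A_m$ is the restriction to $X^m$ of its direct image in $M^m$. In a suitable basis, $H$ is defined by $e_1^*\wedge e_2^*+e_3^*\wedge e_4^*$. The one-parameter subgroup with weights $(1,-1,2,-2,0)$ then acts on the smooth fivefold $M$ with finitely many fixed points, so $M$ has a cell decomposition. It follows that $\CH(M^m)$ is generated by exterior products. By the Lefschetz theorems, $\CH(M)_\QQ$ is spanned by the Schubert classes. Hence $A_m$ is ambient.

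\subsection*{Planes that meet $X$ along a curve}
Let $B'\subset B$ be the closed set where $\Pi\cap X$ is not finite.

\begin{lemma}\label{excess}
The part of $Z_4$ lying over $B'$ has an image of dimension at most nine in $X^4$.
\end{lemma}

\begin{proof}
The scheme $\Pi\cap X$ is cut out in $\Pi$ by two quadratic equations, which are not both zero. Over $B'$ it is therefore either a conic, or supported on the union of a line and a point. By Proposition \ref{dimensions}, quadruples of points on a conic depend on at most $5+4$ parameters, and quadruples on a line on $3+4$ parameters.

A line of $X$ lies on a pencil of surfaces $\Sigma_{V_4}$, and in a two-dimensional family of planes of each $\PP(W_5)$. So the second case occurs over a subset of $B$ of dimension at most $3+1+2=6$. The quadruples that involve the isolated point depend on at most $6+3$ parameters.
\end{proof}

\subsection*{Proof of Theorem \ref{five}}
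Over $B\setminus B'$, the scheme $Z_1$ is finite and flat of degree four. It is generically \'etale, because a general plane is transverse to a smooth del Pezzo surface. So over this open set, $Z_m$ is generically reduced of pure dimension ten, and all its components dominate $B$. Each component determines a partition of $\{1,\dots,m\}$, which records the points that coincide generically.

For $m\le4$, let $T_m\in\CH_{10}(X^m)$ be the direct image of the closure of the components on which the $m$ points are distinct. There is no such component for $m=5$. The localized class of $Z_m$ differs from the sum of the dominant components by a class supported over $B'$. By Lemma \ref{excess}, the direct image of this difference in $X^m$ is zero if $m\le4$. For $m=5$ we call it $T_5$, and the same lemma gives the required property of its support. Therefore
$$A_m=\sum_\pi\delta_{\pi*}T_{|\pi|}\qquad(1\le m\le5),$$
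and M\"obius inversion gives the formula in (2). Moreover $A_3=T_3$. Three general points of a surface $\Sigma_{V_4}$ determine both $V_4$ and $\Pi$. So the fibre of $T_3$ over a general pair $(x,y)$ is the surface $\Sigma_{U_x+U_y}$ with multiplicity one, which proves (1).

An arbitrary $X$ is the special fibre of a smooth family over a discrete valuation ring of characteristic zero, with general geometric generic fibre. To obtain such a family, lift the coefficients of its two equations to algebraically independent elements of $k[[t]]$ or of the ring of Witt vectors. Specialization of cycles commutes with products and with proper direct images \cite[Section 20.3]{fulton}. It does not increase the dimension of the projections of a support. The general case follows. \qed

\medskip\noindent{\it Remark.}
On vanishing cohomology in the first four factors, only the three partitions of type $\{ij\}\{kl\}\{5\}$ contribute to $T_5$. They give the three terms of the Fujiki relation of a hyperK\"ahler fourfold. This agrees with the $\PP^1$-fibration of the variety of conics over a double EPW sextic found in \cite{im}.

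\section{Decomposition of the diagonal}

\subsection*{The action of correspondences}
Theorem \ref{five} has the following consequence for zero-cycles.

\begin{prop}\label{trace}
Let $s\in\CH^2(X)$ have odd intersection number with $\sigma_{11}$. There is a class $D\in\CH^4(X\times X)$ such that, for every $a\in\CH^4(X\times X)$ and every extension $K/k$,
$$a_*+a^*=\deg(a\cdot\Delta_X)+\deg(a\cdot D)\quad\text{on }A_0(X_K).$$
The class $D$ is a sum of exterior products, each factor being an ambient class or the product of $s$ with an ambient class.
\end{prop}

\begin{proof}
To a class $Z\in\CH_{10}(X^5)$ we attach the correspondence
$$Z(a,s)=p_{12*}\big(Z\cdot p_{34}^*a\cdot p_5^*s\big)\in\CH^4(X\times X).$$
Over the generic point of the first factor, the support of $T_5$ has an image of dimension at most five in the last three factors. The class $a\times s$ has codimension six, so it can be moved off this image. Hence $T_5(a,s)$ acts as zero on $A_0(X_K)$.

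We now compute this action term by term. By Lemma \ref{two} we can work modulo two. So only the partitions with blocks of size at most two matter, and each has coefficient one. Write $A_{|\pi|}$ as a sum of exterior products, so that every block carries an ambient class. Insert a zero-cycle $z$ of degree zero in the first factor. It is killed by any class of positive codimension, and by the degree map. In particular, there is no contribution if the block of $1$ is $\{1\}$ or $\{1,5\}$.

If the block of $1$ is $\{1,3\}$, the fourth factor receives a multiple of $a_*z$, which is again a zero-cycle of degree zero. For the same reason as before, the block of $4$ must be $\{2,4\}$. So $\pi=\{13\}\{24\}\{5\}$, and by Theorem \ref{five}(1) it contributes $\deg(\sigma_{11}s)\,a_*z=a_*z$. Symmetrically, the block $\{1,4\}$ contributes $a^*z$.

If the block of $1$ is $\{1,2\}$, we get an integer multiple of $z$. For the partition $\{12\}\{34\}\{5\}$, this integer is $\deg(\sigma_{11}s)\deg(a\cdot\Delta_X)$. In the three remaining partitions,
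$$\{12\}\{35\}\{4\},\qquad\{12\}\{45\}\{3\},\qquad\{12\}\{3\}\{4\}\{5\},$$
the indices $3$ and $4$ lie in different blocks. Their total contribution is therefore $\deg(a\cdot D)$, for a class $D$ of the stated form that does not depend on $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $A_0(\bar X_K)\ne0$ for some $K$. Let $\varphi$ be the Frobenius endomorphism of $\bar X$, and let $u=\varphi_*$ and $v=\varphi^*$ act on this $\FF_2$-vector space. Since $\varphi$ has odd degree $q^4$, we have $uv=1$.

We apply Proposition \ref{trace} to the graph $\Gamma_n$ of $\varphi^n$, for $n\ge0$. The number $N_n=\deg(\Gamma_n\cdot\Delta_{\bar X})$ is $\#X(\FF_{q^n})$ for $n>0$, and $N_0=\chi(\bar X)=28$. Let $\gamma\times\gamma'$ be a term of $D$, with $\gamma'$ of codimension $c$. By our hypothesis on $s$, the class $\varphi^*\gamma'$ is numerically equivalent to $q^c\gamma'$. Hence $\deg(\Gamma_n\cdot(\gamma\times\gamma'))=q^{nc}\deg(\gamma\gamma')$, and the parity of $\deg(\Gamma_n\cdot D)$ does not depend on $n$. The case $n=0$ shows that it is even. We obtain
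$$u^n+v^n=N_n\quad\text{for all }n\ge0.$$
In particular $u$ and $v$ commute, and
$$N_3=(u+v)^3-3uv(u+v)=N_1^3-3N_1=0\quad\text{in }\FF_2.$$
This contradicts the hypothesis.
\end{proof}

\noindent{\it Remark.}
The proof gives $N_{n+1}\equiv N_1N_n+N_{n-1}$ modulo two. So the conclusion holds unless the parities of $N_1,N_2,\dots$ form one of the two periodic sequences $0,0,0,\dots$ and $1,1,0,1,1,0,\dots$

\subsection*{Examples}
Complex Gushel-Mukai fourfolds with a class of discriminant $d$ have their periods in a divisor $\cD_d$ of the period space \cite{dim}.

\begin{prop}\label{examples}
Let $d\equiv12\pmod{16}$ be positive. There is a family of Gushel-Mukai fourfolds over a variety $U$ defined over a number field, dominating $\cD_d$, with the following property. For almost all primes $\mathfrak p$, a set of closed points of $U_{\mathfrak p}$ of positive Dirichlet density parametrizes fourfolds $X$ such that:
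\begin{enumerate}
\item $X$ satisfies the hypotheses of Theorem \ref{main};
\item every class in $\CH^2(\bar X)$ has discriminant $0$ or $12$ modulo $16$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the following facts from \cite[Sections 5, 6 and 8]{dim}. The lattice $H^4(X,\ZZ)$ is even and unimodular of rank $24$. The divisor $\cD_d$ is irreducible, and its general point is the period of a Gushel-Mukai fourfold. The Hodge classes of a very general member form a primitive lattice $R=\langle\sigma_{11},\sigma_2,s\rangle$ of discriminant $d$. Its orthogonal complement $L$ has rank $21$ and contains the orthogonal sum of $E_8$ and a hyperbolic plane. The class $s$ is algebraic by the integral Hodge conjecture, proved for these fourfolds in \cite{perry}.

Set $\alpha=s\cdot\sigma_{11}$ and $\beta=s\cdot(\sigma_2-\sigma_{11})$. Then $d=4s^2-2\alpha^2-2\beta^2$. As $s^2$ is even and $d\equiv4\pmod8$, the integer $\alpha$ is odd.

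Let $\Gamma$ be the group of isometries of $L$ that act trivially on its discriminant group and lie in the identity component of $SO(L_{\mathbb R})$. It acts on $H^4(X,\ZZ)$, fixing $R$. It contains an element $w$ of order five in $W(A_4)\subset W(E_8)$, and $w^3$ has trace $19$ on $H^4(X,\ZZ)$.

The fibres of the period map are irreducible, being parametrized by open subsets of EPW sextics \cite{dk1,dk2}. Pull back the family of all fourfolds with period in $\cD_d$ to the quotient by $\Gamma$ of the period domain of $L$. After shrinking, we get an irreducible base whose fundamental group surjects onto $\Gamma$. On this base, the vanishing cohomology is locally isomorphic to the tautological variation of Hodge structures. The Hodge isometries of a very general member form a subgroup of $\{\pm1\}^2$, so the two variations become isomorphic on a Galois cover $U$ of degree dividing four. The monodromy group of $U$ thus has finite index in $\Gamma$ and contains $w$. Its $2$-adic closure $G$ is open in $SO(L\otimes\ZZ_2)$.

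In the hyperbolic plane, choose a primitive vector $e$ with $e^2=8$. It is fixed by $w$. Choose $\gamma\in G$ fixing $e$ and congruent to the identity modulo two on $H^4$, such that no eigenvalue of $g=w\gamma$ on $e^\perp\subset L\otimes\ZZ_2$ is a root of unity. This is possible since $e^\perp$ has even rank, and only finitely many roots of unity have degree at most $21$ over $\QQ_2$.

Any isometry of $H^4(X,\ZZ_2)$ that fixes $R$ and is congruent to $g$ modulo a large power $2^N$ has determinant one on $L\otimes\ZZ_2$. Since $L$ has odd rank, this isometry fixes a vector $e'$ close to $e$. None of its other eigenvalues on $L\otimes\ZZ_2$ is a root of unity, and its cube has odd trace.

Define $U$ over a number field so large that $R$ is Galois invariant. For almost all $\mathfrak p$, the geometric monodromy group of $H^4(\bar X,\ZZ/2^N(2))$ on $U_{\mathfrak p}$ is the same as in characteristic zero. By the Chebotarev theorem \cite{serre}, the Frobenius element is conjugate to $g$ modulo $2^N$ on a set of closed points of positive density. At such a point, $\#X(\FF_{q^3})\equiv19+4$ is odd by the trace formula, and $s$ specializes to an algebraic class. This proves (1).

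The algebraic classes of $\bar X$ lie in the saturation of $(R\otimes\ZZ_2)\oplus\ZZ_2e'$. This lattice is already saturated, because $e'$ pairs to a unit with some vector of $L$. The discriminant of $ms+ne'$ is $m^2d+4n^2e'^2\equiv12m^2\pmod{16}$, which proves (2).
\end{proof}

\noindent{\it Remark.}
On a Hodge general Gushel-Mukai fourfold, every surface has even $\sigma_{11}$-degree. The terms $a_*$ and $a^*$ then disappear from the proof of Proposition \ref{trace}. This is where our method stops.

\section{The Hilbert square}

In this section $X$ is a very general complex Gushel-Mukai fourfold. Let $V_6$ be the space of quadrics containing $X$ in $H\simeq\PP^8$. The Pl\"ucker quadrics form a hyperplane $V_5\subset V_6$, and those vanishing on $\PP(W_5)$ form the subspace $V_4$. So the pencil of quadrics through $\Sigma_{V_4}$ is $\PP(V_6/V_4)$. A hyperplane $\lambda\ne V_5$ of $V_6$ therefore defines a space $V_4=\lambda\cap V_5$ and a quadric threefold $Q_\lambda\subset\PP(W_5)$.

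These quadrics were studied in \cite{im}. The singular ones are parametrized by an EPW sextic $Y\subset\PP(V_6^\vee)$. Their two families of planes define the double EPW sextic $\widetilde Y\to Y$. This is a smooth simply connected fourfold, \'etale over the smooth locus of $Y$ and branched over its singular locus, which is a surface \cite{og}.

Let $\mathcal S\to\PP(V_6^\vee)$ be the family of the varieties of lines of the smooth quadrics $Q_\lambda$. Its generic fibre is the Severi-Brauer threefold of the even Clifford algebra of the generic quadric. We denote by $b$ the Brauer class of this algebra.

\begin{theorem}\label{square}
The Hilbert square $X^{[2]}$ is birational to $\mathcal S$. The restriction of $\mathcal S$ to a general three-dimensional linear subspace $\Lambda\subset\PP(V_6^\vee)$ is birational to $X\times\PP^2$.
\end{theorem}

Projecting $\PP(V_6^\vee)$ from a general plane gives the map to $\PP^2$ announced in the introduction.

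\begin{proof}
Two general points of $X$ lie on a unique surface $\Sigma_{V_4}$, and the line joining them lies on a unique quadric of its pencil. Conversely, a general line on $Q_\lambda$ meets $\Sigma_{V_4}$ in two points. This proves the first claim.

Let $S=Y\cap\Lambda$. Its preimage $\widetilde S\subset\widetilde Y$ is a smooth complete intersection of two ample divisors, hence is simply connected. So the smooth locus of $S$ has fundamental group $\ZZ/2$. A two-torsion Brauer class on $\CC(\Lambda)$ that is unramified outside $S$ is determined by its residue along $S$, and this residue is a double cover that is \'etale over the smooth locus of $S$. There is therefore at most one nonzero class of this kind.

The restriction $b_\Lambda$ is such a class. Indeed, the pencil of a smooth del Pezzo surface has five distinct singular members, so the discriminant of the family $Q_\lambda$ is reduced. The residue of $b_\Lambda$ is then the connected cover $\widetilde S\to S$.

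We construct a second class from the duality theory of \cite[Sections 3 and 4]{dk1}. The space $\Lambda$ lies in a general tangent hyperplane $\PP(V_5')$ of $Y$. Such a hyperplane defines a Gushel-Mukai fourfold $X'\subset G(2,V_5')$ that is dual to $X$, and dual fourfolds are birational. The conic fibration $\rho$ of Lemma \ref{two}, applied to $X'$, has base $\PP(V_5')$ and discriminant divisor $Y\cap\PP(V_5')$. For general $x\in X'$, the line $\PP(U_x)$ meets $\Lambda$ in one point. So the restriction $C\to\Lambda$ of this conic fibration is birational to $X'$, hence to $X$.

The Brauer class of $C$ is unramified outside $S$. If it were zero, $X$ would be rational, contrary to \cite{bmp}. It is therefore equal to $b_\Lambda$. Finally, a Severi-Brauer threefold that is Brauer equivalent to a conic is birational to the product of this conic with $\PP^2$. Hence $\mathcal S|_\Lambda$ is birational to $C\times\PP^2$, and so to $X\times\PP^2$.
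\end{proof}

\noindent{\it Remark.}
We do not know whether $X^{[2]}$ is birational to $X\times\PP^4$.

\end{document}
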